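\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\wt}{\widetilde}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
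\newcommand{\cZ}{\mathcal Z}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title[Multi-solitons under persistent long-range noise]{Multi-solitons to stochastic nonlinear Schr\"odinger equations with persistent long-range noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct multi-solitons to the focusing $L^2$-subcritical and critical nonlinear Schr\"odinger equation with conservative multiplicative noise which does not decay in time. For powers $p\ge2$ the spatial profile of the noise may even grow like $|x|^m$ with any $m<\frac12$. This exponent is optimal: for the profile $\jx^m$ with $\frac12\le m\le1$, almost surely no multi-soliton exists. For $p<2$ we obtain the range $m<\frac32-\frac1{p-1}$. The centers of the solitons obey a stochastic Newton law, and they can be made asymptotic to prescribed straight lines when $m<-\frac12$. The proof replaces the usual localized energy by a Lyapunov type functional at the level of the mass, built from the quasi-particle number of the linearized flow. No spectral assumption is made.
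\end{abstract}

\maketitle

\section{Introduction and formulation of main results}

\subsection{Introduction}
We study the focusing stochastic nonlinear Schr\"odinger equation (SNLS)
\begin{equation}\label{snls}
dX=i\Delta X\,dt+i|X|^{p-1}X\,dt+i\sum_{l=1}^N\phi_lX\circ dM_l,\qquad M_l(t)=\int_0^tg_l(s)\,dB_l(s),
\end{equation}
on $\R^d$, $d\ge1$, with $1<p\le1+\frac4d$. The $B_l$ are independent real Brownian motions on a filtered probability space, and the profiles $\phi_l(x)$ and amplitudes $g_l(t)$ are real. The Stratonovich noise preserves the mass, but not the energy or the momentum. The basic example is the stationary noise $g_l\equiv1$. For the Cauchy problem with bounded profiles see \cite{BD03,BRZ16}.

Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^p=0$, and let $Q_w=w^{-2/(p-1)}Q(\cdot/w)$. Without noise, \eqref{snls} is the equation NLS, which has the solitary waves
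\begin{equation}\label{Rk}
R_k(t,x)=Q_{w_k^0}(x-v_kt-x_k^0)\,e^{i(\frac12v_k\cdot x-\frac14|v_k|^2t+(w_k^0)^{-2}t+\theta_k^0)}.
\end{equation}
Solutions of NLS converging to $\sum_{k=1}^KR_k$, with distinct $v_k$, were constructed by Merle \cite{M90} in the critical case, by Martel and Merle \cite{MM06} in the subcritical case, and by C\^ote, Martel and Merle \cite{CMM11} in the supercritical case. Smoothness and conditional uniqueness are studied in \cite{CF21}.

The first multi-solitons to SNLS are due to R\"ockner, Su and Zhang \cite[Theorem 1.3]{RSZ23}. R\"ockner, Su, Sun and Zhang \cite{RSSZ25} recently treated the supercritical case under the same hypotheses. In both works the noise dies out in time, $g_l\in L^2(\R^+)$. In addition, either the profiles decay exponentially, or they decay like $|x|^{-\upsilon_*}$ with $\upsilon_*$ sufficiently large and the tails $\int_t^\infty g_l^2$ are smaller than $t^{-2}$ by a logarithm. Stationary noise is thus excluded. Long time results for stationary noise are available in the dispersive regime, see e.g. \cite{FXZ21}.

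The following heuristic suggests how much noise a multi-soliton can bear. Let $g_l\equiv1$ and $\phi_l\sim|x|^m$. A soliton near $x=vt$ feels a force of size $t^{m-1}dB$. Its velocity should therefore converge precisely when $m<\frac12$, and its center should approach a straight line precisely when $m<-\frac12$. Between these two exponents the noise is of long range. For deterministic forces, solitons moving on modified trajectories were constructed by Krieger, Martel and Rapha\"el \cite{KMR09} for the Hartree equation and by Naumkin and Rapha\"el \cite{NR18} for one soliton escaping a potential. Newton's law for solitons on long finite time intervals is proved in \cite{FGJS04}.

In this paper we remove the temporal decay of the noise for all $1<p\le1+\frac4d$, and we prove that $m=\frac12$ is the exact threshold for existence when $p\ge2$. To our knowledge these are the first multi-solitons to SNLS with long-range noise.

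\medskip
{\bf Notations.} We write $\jx=(1+|x|^2)^{1/2}$ and $\|\cdot\|=\|\cdot\|_{L^2}$. The space $L^2$ is regarded as a real Hilbert space with product $(h,h')=\RE\int h\bar h'$, and the same symbol denotes the $H^{-1}$--$H^1$ duality. We set
\[
f(u)=|u|^{p-1}u,\qquad \gamma=\min\{1,p-1\},
\]
and $f'$ is the real differential of $f$. For $z\in\R^N$ we write $\phi\cdot z=\sum_l\phi_lz_l$ and $\na\phi\cdot z=\sum_lz_l\na\phi_l$. A quantity is $O(t^{-\infty})$ if it is $O(t^{-j})$ for every $j$.

\subsection{Formulation of main results}
We make the following assumptions.

\smallskip
{\bf (A0)} The $\phi_l$ are of class $C^4$, and for some $m\le1$,
\[
|\partial^\nu\phi_l(x)|\le C\jx^{m-|\nu|},\qquad |\nu|\le4 .
\]

{\bf (A1)} One of the following holds.

Case (I): the $g_l$ are deterministic and bounded. We then set $\beta=\frac12$.

Case (II): the $g_l$ are progressively measurable and $\sup_j\int_j^{j+1}g_l^2\,ds<\infty$ a.s. We then set $\beta=1$.

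\smallskip
As in \cite{RSZ23}, the solutions depend on the future of the noise. They are defined path by path through the rescaling transformation of \cite{BRZ16}.

\begin{definition}\label{def}
Let $W=i\phi\cdot M$. We call $X$ a solution to \eqref{snls} on $[T_0,\infty)$ if $\wt X=e^{-W}X$ belongs to $L^\infty_{\rm loc}([T_0,\infty);H^1)\cap C([T_0,\infty);L^2)$ and satisfies, in $H^{-1}$,
\begin{equation}\label{rnls}
i\partial_t\wt X+(\na+\na W)^2\wt X+f(\wt X)=0 .
\end{equation}
\end{definition}

Under the hypotheses of \cite{RSZ23}, Strichartz estimates hold for \eqref{rnls} (see \cite{MMT08,BRZ16}). Kato's uniqueness argument then identifies such a solution with the $C_tH^1$ solution, and $X$ solves \eqref{snls} in the sense of controlled rough paths by \cite[Theorem 1.5]{RSZ23}. We do not use these facts.

\begin{theorem}\label{main}
Let $d\ge1$ and $1<p\le1+\frac4d$. Assume {\rm(A0)} and {\rm(A1)} with
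\begin{equation}\label{cond}
m<2-\beta-\frac1\gamma .
\end{equation}
Let $K\ge1$ and $w_1^0,\dots,w_K^0>0$, let $v_1,\dots,v_K\in\R^d\setminus\{0\}$ be distinct, and let $\eta>0$.

{\rm(i)} For $\PP$-a.e.\ $\omega$ there exist $T_0$, a solution $X$ to \eqref{snls} on $[T_0,\infty)$, Lipschitz paths $y_k$ and continuous phases $\Theta_k$ such that
\begin{equation}\label{asym}
\Big\|X(t)-\sum_{k=1}^KQ_{w_k^0}(x-y_k(t))\,e^{i(\frac12v_k\cdot x+\Theta_k(t))}\Big\|_{H^1}\le Ct^{m+\beta-1+\eta},\qquad t\ge T_0,
\end{equation}
and, for a.e.\ $t\ge T_0$,
\begin{equation}\label{newton}
\dot y_k(t)=v_k-2\int_t^\infty\na\phi(y_k(s))\cdot dM(s)+O(t^{m+\beta-2+\eta})=v_k+O(t^{m+\beta-1+\eta}).
\end{equation}
The integral is an improper Riemann--Stieltjes integral.

{\rm(ii)} Suppose also that $m+\beta<0$, and let $x_k^0\in\R^d$, $\theta_k^0\in\R$. Then $X$ can be chosen so that
\begin{equation}\label{short}
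\Big\|X(t)-\sum_{k=1}^KR_k(t)\Big\|_{H^1}\le Ct^{m+\beta+\eta},\qquad t\ge T_0 .
\end{equation}

{\rm(iii)} If $p<1+\frac4d$, these solutions extend to $[0,\infty)$.
\end{theorem}

Note that \eqref{cond} implies $m+\beta<1$, so the errors in \eqref{asym} and \eqref{newton} tend to zero for small $\eta$. In Case (I) with $p\ge2$, condition \eqref{cond} reads $m<\frac12$. This cannot be improved.

\begin{theorem}\label{non}
Let $1<p\le1+\frac4d$ and $(d-2)p\le d$. Let $N=1$, $g_1\equiv1$ and $\phi_1=\jx^m$ with $\frac12\le m\le1$. Then, outside one null set, there is no solution $X$ for which the left side of \eqref{asym} tends to zero, for any choice of $K\ge1$, $w_k^0>0$, distinct $v_k\ne0$, and functions $\Theta_k,y_k$ with $y_k(t)/t\to v_k$.
\end{theorem}

If $2\le p\le1+\frac4d$, then $d\le4$ and $(d-2)p\le d$. In this range, therefore, \emph{the equation with noise $i\jx^mX\circ dB$, $m\le1$, has multi-solitons with nonzero velocities if and only if $m<\frac12$.}

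\begin{remark}
(i) The noises of \cite{RSZ23} belong to Case (II), with $m=4-\upsilon_*$, or with arbitrary $m$ if the profiles decay exponentially. Theorem \ref{main} thus gives the existence statement of \cite{RSZ23} for every $\upsilon_*>\max\{5,3+\frac1\gamma\}$. This bound does not depend on the solitons, and no decay of $g_l$ is needed. We do not pursue exponential convergence rates.

(ii) In Case (I) with $p\ge\frac32$, part (ii) covers all $m<-\frac12$. For $m\ge-\frac12$ the centers in part (i) need not approach straight lines, see Remark \ref{lines}.

(iii) In Case (II) the proof uses only the pathwise bound \eqref{AT} below. It applies to $M(t)=t$, and then yields multi-solitons for NLS with a static potential $\phi$ of any order $m<0$ when $p\ge2$.

(iv) For $p<2$ we do not know whether multi-solitons exist in Case (I) when $\frac32-\frac1{p-1}\le m<\frac12$. The restriction comes from the limited smoothness of $f$ at the origin. We make no claim of optimality in Case (II), nor of uniqueness or measurability of $X$.
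\end{remark}

As in \cite{M90,MM06,RSZ23}, we solve the equation backwards from a large time, modulate, and pass to the limit. The works \cite{MM06,RSZ23} control the remainder $\ve$ by the localized energy of Martel, Merle and Tsai \cite{MMT06}. This produces an error $Ct^{-1}\|\ve\|_{H^1}^2$ with a large constant $C$, and hence requires fast decay. Persistent noise also heats the remainder near the origin. We proceed differently in three respects.

First, we work at the level of the mass, which the noise conserves. The linearized flow around $Q$ preserves a nonnegative form $(\cN h,h)$, the classical counterpart of Bogoliubov's number of quasi-particles \cite{B47}. The operator $\cN-I$ is localized and smoothing. From it we build a local mass for each soliton whose variation is of higher order than quadratic, and no cut-off error occurs. Conservation of mass was used to bound the remainder of colliding solitons, over logarithmic times, in \cite{AFS09}.

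Second, a Morawetz estimate shows, path by path, that the heating costs only a factor $t^{1/2+}$ in $\|\na\ve\|$.

Third, as in classical long-range scattering \cite{DG97}, the positions must be fixed at the initial time and the velocities at the final time. The final positions then depend on the whole noise, which destroys the backward martingale structure. We restrict them to a lattice and show that only polynomially many in $t$ survive down to time $t$. A union bound then restores the martingale estimate.

Section \ref{s2} introduces the approximating equations. Section \ref{s3} contains the geometrical decomposition and Newton's law, and Section \ref{s4} the estimates of the remainder. The theorems are proved in Section \ref{s5}. The operator $\cN$ is constructed in the Appendix.

\section{Rescaled random equations}\label{s2}

Until the end of Subsection \ref{s52} we assume \eqref{cond}. In particular $m<\frac12$. Set
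\[
\sigma(t)=t^{m-2+\eta},\qquad \rho(t)=t^{m+\beta-2+2\eta},\qquad \ell(t)=t^{\frac12+2\eta}.
\]
By \eqref{cond} we may take $\eta<\frac1{10}$ so small that, for $t\ge1$,
\begin{equation}\label{expo}
\rho\le\rho^\gamma\le t^{-1-5\eta},\qquad\text{and hence}\qquad \ell^2\rho^\gamma\le1,\qquad \sigma=t^{-\beta-\eta}\rho\le t^{-1}.
\end{equation}
For part (ii) we also require $m+\beta+2\eta<0$. We prove Theorem \ref{main} with $2\eta$ in place of $\eta$.

\begin{lemma}\label{noise}
Let $\cA_T$ be the event that
\begin{equation}\label{AT}
|M(s')-M(s)|\le(s')^\eta(1+s'-s)^\beta\qquad\text{for all } T\le s\le s'.
\end{equation}
Then $\PP(\cA_T)\to1$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $A,j,k\ge1$ be integers. By the exponential martingale inequality, the probability that $\sup_r\int_r^{r+1}|g|^2\le A$ and
\[
\sup_{j\le s\le j+k}|M(s)-M(j)|>(j+k)^{\eta/2}k^{1/2}
\]
is at most $C\exp(-c(j+k)^\eta/A)$. This is summable in $(j,k)$. The Borel--Cantelli lemma gives \eqref{AT}, even with exponent $\frac12$, for all large $T$ a.s.
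\end{proof}

Let $T_0$ be a large deterministic number and $n>T_0$ an integer. We approximate the noise by kicks at the grid points $s_i=i/n$. Put
\[
M^n(t)=M(\lceil nt\rceil/n),\qquad dM^n=\sum_i\big(M(s_{i+1})-M(s_i)\big)\delta_{s_i}.
\]
We also replace $\phi$ by $\phi^n=\chi_0(x/n^2)\phi$, where $\chi_0\in C_c^\infty(\{|x|<2\})$ equals $1$ on the unit ball. Then (A0) holds uniformly in $n$, and $\phi^n=\phi$ along all the paths considered below. We write $\phi$ for $\phi^n$ until we pass to the limit.

Given $X^n(n)\in H^1$, define $X^n$ backwards in time as the left-continuous function which solves NLS on each $(s_i,s_{i+1}]$ and satisfies
\[
X^n(s_i+)=e^{i\phi\cdot(M(s_{i+1})-M(s_i))}X^n(s_i).
\]
By the $H^1$ theory of NLS \cite{C03}, it exists as long as its $H^1$ norm stays bounded, and its mass is constant.

We remove the jumps by a gauge with short memory. Let
\begin{equation}\label{z}
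z(t)=\int_{[t,n)}e^{t-s}\,dM^n(s),\qquad\text{so that}\qquad dz=z\,dt-dM^n,\quad z(n)=0,
\end{equation}
and let $V(t,x)=\phi(x)\cdot z(t)$ and $u=e^{iV}X^n$. Then $u$ is continuous in $H^1$ and piecewise $C^1$ in $H^{-1}$, and
\begin{equation}\label{ueq}
\partial_tu=\cH(u):=i\big[(\na-i\na V)^2u+Vu+f(u)\big].
\end{equation}

On $\cA_T$ and for $T\le t\le n$, integration by parts against $M^n(\cdot)-M^n(t)$ gives
\begin{equation}\label{Vb}
|z(t)|\lesssim t^\eta,\qquad |\partial^\nu V(t,x)|\lesssim t^\eta\jx^{m-|\nu|}\quad(|\nu|\le4),
\end{equation}
and, for every Lipschitz function $c$,
\begin{equation}\label{ibp}
\Big|\int_{[t,n)}c\,dM^n\Big|\lesssim n^{\beta+\eta}|c(n)|+\int_t^ns^{\beta+\eta}|\dot c(s)|\,ds .
\end{equation}
Here and below, implicit constants do not depend on $\omega$, $n$, $T$, $T_0$ or the final positions $Y$ introduced in the next section.

\section{Geometrical decomposition}\label{s3}

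\subsection{The linearized operator}
Recall that $Q$ is a Schwartz function, decays exponentially, and satisfies $|\na Q|+|\Delta Q|\lesssim Q$. Let $\Lambda=\frac2{p-1}+x\cdot\na$. For $h=h_1+ih_2$ let
\[
Lh=-\Delta h+h-f'(Q)h=L_+h_1+iL_-h_2,\qquad \cL=-iL,
\]
where $L_+=-\Delta+1-pQ^{p-1}$ and $L_-=-\Delta+1-Q^{p-1}$. One has
\[
L_-Q=0,\qquad L_+\na Q=0,\qquad L_+\Lambda Q=-2Q,\qquad L_-(xQ)=-2\na Q .
\]
In the critical case also $L_-(|x|^2Q)=-4\Lambda Q$, and $L_+\zeta=|x|^2Q$ for a radial Schwartz function $\zeta$. See \cite{W85} and \cite[Section 2.1]{CGNT07}. Let $\cZ$ be the real span of
\begin{equation}\label{gen}
iQ,\quad\Lambda Q,\quad\partial_jQ,\quad ix_jQ,\qquad\text{together with $i|x|^2Q$ and $\zeta$ in the critical case.}
\end{equation}
Then $\cL\cZ\subset\cZ$. We have $(\partial_jQ,x_jQ)\ne0$, and $(\Lambda Q,Q)\ne0$ in the subcritical case. In the critical case
\begin{equation}\label{pair}
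(\Lambda Q,Q)=0,\qquad(\Lambda Q,|x|^2Q)=-\|xQ\|^2,\qquad(\zeta,Q)=\tfrac12\|xQ\|^2 .
\end{equation}

\begin{proposition}[Number operator]\label{number}
There is a bounded symmetric real-linear operator $\cN=I+\cK$ on $L^2$ with the following properties.

{\rm(a)} $\|\jx^j\cK h\|_{H^1}\le C_j\|\jx^{-j}h\|$ for every integer $j\ge0$.

{\rm(b)} $\cN=0$ on $\cZ$, and $(\cN\cL h,h')=-(\cN h,\cL h')$ for $h,h'\in H^2$.

{\rm(c)} $(\cN h,h)\ge c\|h\|^2-C\sum_Z(h,iZ)^2$ with $c>0$, where $Z$ runs over the functions \eqref{gen}.
\end{proposition}

The proof is given in the Appendix.

\subsection{Decomposition and bootstrap assumptions}
For $\cP=(y,\xi,\theta,w)$ let
\[
T_\cP h(x)=w^{-\frac2{p-1}}e^{i(\theta+\xi\cdot(x-y))}h\Big(\frac{x-y}w\Big).
\]
Let $c_0$ be one tenth of the smallest of the numbers $|v_k|$ and $|v_j-v_k|$, $j\ne k$. Fix $x_k^0$ and $\theta_k^0$, arbitrarily in part (i), and put
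\[
\vartheta_k^0(t)=\theta_k^0+\tfrac12v_k\cdot x_k^0+\big((w_k^0)^{-2}+\tfrac14|v_k|^2\big)t .
\]
Let $\mathbb Y_n$ be the finite set of $Y=(Y_1,\dots,Y_K)$ with $Y_k\in x_k^0+v_kn+\mathbb Z^d$ and $|Y_k-v_kn|\le c_0n$. For $Y\in\mathbb Y_n$ we solve \eqref{ueq} with
\[
u(n)=\sum_kT_{\cP_k(n)}Q,\qquad \cP_k(n)=\big(Y_k,\tfrac12v_k,\vartheta_k^0(n),w_k^0\big).
\]
Given parameters $\cP_k(t)=(y_k,\xi_k,\theta_k,w_k)$, we write $T_k=T_{\cP_k(t)}$ and
\[
\wt R_k=T_kQ,\qquad\wt R=\sum_k\wt R_k,\qquad\ve=u-\wt R,\qquad\ve_k=T_k^{-1}u-Q .
\]
Thus $\ve_k$ contains the other solitons. In the subcritical case we keep $w_k\equiv w_k^0$. In both cases $T_k$ multiplies the mass by the constant $\lambda_k=(w_k^0)^{d-4/(p-1)}$. The parameters are defined as the continuous solution of
\begin{equation}\label{orth}
(\ve_k(t),h)=(\ve_k(n),h)=O(n^{-\infty}),\qquad h\in\mathcal O,
\end{equation}
where $\mathcal O=\{x_jQ,\,i\partial_jQ,\,i\Lambda Q\}$ in the subcritical case and $\mathcal O=\{x_jQ,\,i\partial_jQ,\,|x|^2Q,\,i\zeta\}$ in the critical case.

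Let $\tau=\tau_Y$ be the infimum of the times in $[T_0,n]$ down to which $u$ and the $\cP_k$ exist and satisfy
\begin{gather}
\|\ve\|\le\rho,\qquad\|\na\ve\|\le\ell\rho,\qquad|2\xi_k-v_k|\le1,\qquad|w_k-w_k^0|\le\tfrac12w_k^0,\label{B1}\\
|y_k(t)-v_kt|\le c_0t.\label{B2}
\end{gather}
Under these bounds the centers are at distance at least $8c_0t$ from each other and from the origin. Put $c_1=c_0/(2\max_kw_k^0)$. Then
\begin{equation}\label{loc}
\ve_k-T_k^{-1}\ve\ \text{ is $O(1)$ in $H^1(\R^d)$ and $O(t^{-\infty})$ in $H^1(|x|\le c_1t)$.}
\end{equation}
In particular $\|\jx^{-j}\ve_k\|\lesssim\rho$ for large $j$.

Pairing $\partial_jQ$, $ix_jQ$, $iQ$, and in the critical case $\Lambda Q$, with the elements of $\mathcal O$ gives a diagonal invertible matrix, in a suitable ordering. So for large $T_0$ the implicit function theorem continues the solution of \eqref{orth} uniquely as a piecewise $C^1$ function. Consequently \eqref{B1}--\eqref{B2} hold on $[\tau,n]$, and $\tau=T_0$ if all these inequalities are strict at $\tau$.

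\emph{In the rest of this section and in Section \ref{s4} we assume that $T\ge T_0$, $\omega\in\cA_T$ and $\max\{T,\tau\}\le t\le n$.}

Since $d(p-1)\le4$, the Gagliardo--Nirenberg inequality and \eqref{expo} give
\begin{equation}\label{GN}
\|\ve\|_{L^{p+1}}^{p+1}\lesssim\rho^{p+1}\ell^{d(p-1)/2}\le\rho^2 .
\end{equation}

\subsection{Modulation equations}
Fix $k$ and drop it from the parameters. Define
\begin{gather*}
\kappa=\xi-\na V(t,y),\qquad\psi(t,x)=V(t,y+wx)-V(t,y)-wx\cdot\na V(t,y),\\
\psi_0=\tfrac12w^2\na^2V(t,y)(x,x),\qquad\psi_1=2w^{-1}\kappa\cdot\na(\psi-\psi_0),
\end{gather*}
and, with $V$ and its derivatives evaluated at $(t,y)$,
\begin{gather*}
\mu_w=\dot w/w,\qquad\mu_y=(\dot y-2\kappa)/w,\qquad\mu_\theta=\dot\theta-\xi\cdot\dot y+|\kappa|^2-V-w^{-2},\\
\mu_\xi=w\big(\dot\xi-\na V-2(\na^2V)\kappa\big).
\end{gather*}
Conjugation by $T_k$ turns $\na-i\na V$ into $w^{-1}(\na-i\na\psi)+i\kappa$. A direct computation then gives, for any $U(t)$,
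\begin{equation}\label{conj}
\partial_t(T_kU)-\cH(T_kU)=T_k\big[\partial_tU-iw^{-2}(\Delta U-U+f(U))-(\cG+\cB)U\big],
\end{equation}
where
\begin{align*}
\cG&=\mu_w\Lambda+\mu_y\cdot\na-i\mu_\theta-i\mu_\xi\cdot x,\\
\cB&=w^{-2}\big(2\na\psi\cdot\na+\Delta\psi-i|\na\psi|^2\big)+i(\psi+\psi_1).
\end{align*}
Both operators are skew-symmetric, because $\mu_w=0$ unless $\Lambda=\frac d2+x\cdot\na$. Moreover $\cG Q\in\cZ$. With $\cR(h)=f(Q+h)-f(Q)-f'(Q)h$ we obtain
\begin{equation}\label{eps}
\partial_t\ve_k=w^{-2}\big(\cL\ve_k+i\cR(\ve_k)\big)+(\cG+\cB)(Q+\ve_k).
\end{equation}

By \eqref{Vb}, $|\kappa-\xi|\lesssim t\sigma\le1$. For $|x|\le c_1t$ and $|\nu|\le4$, Taylor's formula gives
\begin{equation}\label{psi}
|\partial^\nu\psi|\lesssim\sigma\jx^{(2-|\nu|)_+},\qquad|\partial^\nu(\psi-\psi_0)|\lesssim t^{-1}\sigma\jx^{(3-|\nu|)_+}.
\end{equation}
For $|x|\ge c_1t$ the left sides are $O(t^\eta\jx^2)$. So \eqref{psi} holds on all of $\R^d$ if the powers of $\jx$ are replaced by a fixed larger power. Put
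\[
F_l=F_{k,l}=\tfrac i2w^2\,\na^2\phi_l(y)(x,x)\,Q,\qquad\text{so that}\qquad i\psi_0Q=\sum_lz_lF_l .
\]
Since $\cL(i\psi_0Q)=-2\na\psi_0\cdot\na Q-(\Delta\psi_0)Q$ and $\sigma^2\le\sigma/t$, we have for every $j$
\begin{equation}\label{BQ}
\|\jx^j\cB Q\|_{H^2}\lesssim\sigma,\qquad\Big\|\jx^j\Big(\cB Q-\sum_lz_l(1-w^{-2}\cL)F_l\Big)\Big\|\lesssim\frac\sigma t .
\end{equation}

We call $h$ \emph{localized} if $\|\jx^jh\|_{H^1}\lesssim1$ for every $j$. For such $h$, skew-symmetry gives
\begin{equation}\label{GB}
|(\cG\ve_k,h)|\lesssim|\mu|\rho,\qquad|(\cB\ve_k,h)|\lesssim\sigma\rho,
\end{equation}
where $\mu=(\mu_w,\mu_y,\mu_\theta,\mu_\xi)$. Finally, $|\cR(h)|\lesssim|h|^{1+\gamma}+|h|^p$. For a fixed Schwartz function $h$ this yields
\begin{equation}\label{Rs}
|(i\cR(\ve_k),h)|\lesssim\rho^{1+\gamma},
\end{equation}
by \eqref{loc}, using H\"older's inequality if $p\le2$ and \eqref{GN} if $p>2$.

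\begin{proposition}[Control of modulation equations]\label{mod}
We have $|\mu|\lesssim\rho$ and $|\mu_\xi|\lesssim\rho/t$.
\end{proposition}

\begin{proof}
Pair \eqref{eps} with $h\in\mathcal O$. The left side vanishes by \eqref{orth}. So \eqref{BQ}--\eqref{Rs} give $|(\cG Q,h)|\lesssim\rho+|\mu|\rho$, and hence $|\mu|\lesssim\rho$. For $h=i\partial_jQ$ we have $(\cL\ve_k,h)=-(\ve_k,L\partial_jQ)=0$. Also $(\cB Q,h)=O(\sigma/t)$, because $(1-w^{-2}\cL)F_l$ is even. Thus $|\mu_\xi|\lesssim\rho^{1+\gamma}+\sigma/t\lesssim\rho/t$.
\end{proof}

In particular $|\dot y|\lesssim1$ and $|\dot w|\lesssim t^{-1}$. Therefore $t^{2-m}F_l$ and $t^{3-m}\dot F_l$ are combinations of the functions $ix_jx_{j'}Q$ with bounded coefficients.

\subsection{Newton's law}
Let $\vartheta=\theta-V(t,y)$. The definitions and \eqref{z} give the exact identities
\begin{align}
d\kappa&=\na\phi(y)\cdot dM^n+\big(w^{-1}\mu_\xi-w(\na^2V)\mu_y\big)dt,\label{dk}\\
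d\vartheta&=\phi(y)\cdot dM^n+\big(w^{-2}+|\kappa|^2+\mu_\theta+w\kappa\cdot\mu_y\big)dt.\label{dth}
\end{align}
For a path $y$ put $\cI[y](t)=\int_{[t,n)}\na\phi(y(s))\cdot dM^n(s)$. If $y$ satisfies \eqref{B2} and $|\dot y|\lesssim1$, then \eqref{ibp} gives
\begin{equation}\label{Iy}
|\cI[y](t)|\lesssim t\rho(t).
\end{equation}
The $dt$-term in \eqref{dk} is $O(\rho/t)$. Since $\dot y=2\kappa+w\mu_y$, we conclude that
\begin{gather}
\dot y_k=v_k-2\cI[y_k]+O(\rho),\label{NL}\\
|\dot y_k-v_k|+|2\kappa_k-v_k|+|2\xi_k-v_k|+|w_k-w_k^0|\lesssim t\rho.\label{par}
\end{gather}

\begin{lemma}\label{comp}
Let $y$ and $y'$ be paths on $[t,n]$ with speed $O(1)$ which satisfy \eqref{B2} and \eqref{NL} for the same $k$. If $T_0$ is large, then $\delta=y-y'$ satisfies
\[
|\delta(t)-\delta(n)|\le\tfrac12(1+|\delta(n)|).
\]
Consequently, on $\cA_T$ with $T_0\le T\le n$,
\begin{equation}\label{count}
\#\{Y\in\mathbb Y_n:\tau_Y\le T\}\lesssim T^{dK}.
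\end{equation}
\end{lemma}

\begin{proof}
Let $D=\int_t^n|\dot\delta|$ and $c=\na\phi(y)-\na\phi(y')$. The ball defined by \eqref{B2} is convex, so $|c|\lesssim s^{m-2}|\delta|$ and $|\dot c|\lesssim s^{m-3}|\delta|+s^{m-2}|\dot\delta|$. By \eqref{ibp} and \eqref{NL},
\[
|\dot\delta(s)|\lesssim\rho(s)\big(1+|\delta(n)|+D\big),\qquad s\in[t,n].
\]
Hence $D\le Ct\rho(t)(1+|\delta(n)|+D)$. Since $t\rho(t)\le T_0^{-5\eta}$, the first claim follows.

If $\tau_Y,\tau_{Y'}\le T$, apply it with $t=T$ to the corresponding centers. This gives $|Y_k-Y_k'|\le2|\delta(T)|+1\le4c_0T+1$, which proves \eqref{count}.
\end{proof}

\subsection{A local Strichartz estimate}
Put $e(t)=\rho(t)+\|\ve_k(t)\|_{L^{p+1}(|x|\le\ell(t))}$. Note that $e\lesssim\ell\rho\ll1$.

\begin{lemma}\label{str}
We have $\int_t^ne^{2+\gamma}\,ds\lesssim t\rho^{2+\gamma}$. Moreover $|(i\cR(\ve_k),h)|\lesssim e^{1+\gamma}$ for localized $h$.
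\end{lemma}

\begin{proof}
Let $I=[t,\min\{t+1,n\}]$, $\chi=\chi_0(x/2\ell(t))$ and $U=\chi\ve_k$. On the support of $\chi$, the $L^2$ norms of $\ve_k$ and $\na\ve_k$ are $O(\rho)$ and $O(\ell\rho)$. Since $|f(Q+h)-f(Q)|\lesssim|h|+|h|^p$, equation \eqref{eps} gives
\[
\partial_tU=iw^{-2}\Delta U+G_1+G_2,\qquad|G_2|\lesssim|\ve_k|^{p-1}|U|,\qquad\|G_1\|\lesssim\rho .
\]
Indeed, $\|[\Delta,\chi]\ve_k\|\lesssim\rho$. By Proposition \ref{mod}, \eqref{psi} and \eqref{BQ},
\[
\|\chi(\cG+\cB)(Q+\ve_k)\|\lesssim(\rho+\sigma)(1+\ell^2\rho)\lesssim\rho .
\]
Let $q=\frac{4(p+1)}{d(p-1)}\ge p+1$. After the time change $w^{-2}dt$, the Strichartz estimates for the free equation \cite{C03} and Sobolev's embedding yield
\[
\|U\|_{L^q(I;L^{p+1})}\lesssim\rho+(\ell\rho)^{p-1}\|U\|_{L^q(I;L^{p+1})}.
\]
The last term is absorbed. As $2+\gamma\le q$, we get $\int_Ie^{2+\gamma}\lesssim\rho^{2+\gamma}$, and we sum over unit intervals.

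For the second claim, the region $|x|>\ell$ contributes $O(t^{-\infty})$. On $|x|\le\ell$ we use H\"older's inequality with the exponents $2+\gamma$ and $p+1$, and the embedding of $H^1$ in $L^{2+\gamma}\cap L^{p+1}$.
\end{proof}

\section{Local quantities and Lyapunov type functional}\label{s4}

\subsection{Local mass}
We define the corrected local mass of the $k$-th soliton, and some auxiliary functions, by
\[
I_k=2(Q,\ve_k)-(\cK\ve_k,\ve_k),\qquad a_{k,l}=(\ve_k,\cN F_{k,l}).
\]
The bounds \eqref{B1}--\eqref{B2} alone imply
\begin{equation}\label{ab}
|a_{k,l}|\lesssim t^{m-2}\rho .
\end{equation}

\begin{proposition}[Control of local mass]\label{mass}
In Case {\rm(II)}, $|I_k(t)|\lesssim t^{-\eta}\rho^2$. In Case {\rm(I)},
\[
|I_k(t)|\lesssim t^{-\eta}\rho^2+\sum_l\Big|\int_{[t,n)}a_{k,l}\,dM_l^n\Big|.
\]
\end{proposition}

\begin{proof}
We have $\dot I_k=2(Q-\cK\ve_k,\partial_t\ve_k)$, and $\rho^{-1}\cK\ve_k$ is localized by Proposition \ref{number}(a). We insert \eqref{eps} and write $\ve_k=\ve'+i\ve''$ with $\ve',\ve''$ real.

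\emph{(i) The terms coming from NLS.} We have $(Q,\cL\ve_k)=0$. By Proposition \ref{number}(b) and density,
\[
-(\cK\ve_k,\cL\ve_k)=(\ve_k,\cL\ve_k)=(p-1)\int Q^{p-1}\ve'\ve''.
\]
This cancels the quadratic part of $(Q,i\cR(\ve_k))$. The sum of the two terms is
\[
-\int Q\ve''\big(|Q+\ve_k|^{p-1}-Q^{p-1}-(p-1)Q^{p-2}\ve'\big).
\]
The integrand is $O(Q^{p-2}|\ve_k|^3)$ where $|\ve_k|\le Q/2$, and $O(Q|\ve_k|^p+Q^{p-1}|\ve_k|^2)$ elsewhere. It is thus bounded by a multiple of $|\ve_k|^{2+\gamma}+|\ve_k|^{p+1}$, which we use for $|x|\le\ell$. It is also bounded by a multiple of $Q^\gamma(|\ve_k|^2+|\ve_k|^{p+1})$, which we use for $|x|>\ell$. So the integral is $O(e^{2+\gamma})$. By Lemma \ref{str}, so is $(\cK\ve_k,i\cR(\ve_k))$.

\emph{(ii) The terms with $\cG$ and $\cB$.} For $S=\cG+\cB$, skew-symmetry gives
\[
\big(Q-\cK\ve_k,S(Q+\ve_k)\big)=-(\ve_k,\cN SQ)-(\cK\ve_k,S\ve_k).
\]
The last term is $O(\rho^3)$ by \eqref{GB}, and $\cN\cG Q=0$. Hence
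\begin{equation}\label{dI}
\dot I_k=-2(\ve_k,\cN\cB Q)+O(e^{2+\gamma}).
\end{equation}
By Lemma \ref{str} and \eqref{expo}, the error integrates to $O(t^{-5\eta}\rho^2)$. Also $I_k(n)=O(n^{-\infty})$. In Case (II) the main term integrates to $O(t\sigma\rho)=O(t^{-\eta}\rho^2)$, and we are done.

\emph{(iii) Case {\rm(I)}.} Pair \eqref{eps} with $\cN F_l$, which is $t^{m-2}$ times a localized function. Using $\cN\cG Q=0$, Proposition \ref{number}(b), \eqref{BQ}, \eqref{GB}, Lemma \ref{str} and the bound on $\dot F_l$, we find
\[
\dot a_{k,l}=-w^{-2}(\ve_k,\cN\cL F_l)+t^{m-2}O\big(\sigma+e^{1+\gamma}+\rho/t\big).
\]
Together with \eqref{BQ} and \eqref{dI}, this gives
\[
\dot I_k=-2\sum_lz_l(a_{k,l}+\dot a_{k,l})+O\big(e^{2+\gamma}+\sigma^2+\sigma\rho/t\big).
\]
Since $\sigma=t^{-1/2-\eta}\rho$, the error integrates to $O(t^{-\eta}\rho^2)$. Finally, by \eqref{z},
\[
\int_t^nz_l(a_{k,l}+\dot a_{k,l})\,ds=-z_l(t)a_{k,l}(t)+\int_{[t,n)}a_{k,l}\,dM_l^n,
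\]
and the boundary term is $O(\sigma\rho)$.
\end{proof}

\subsection{Lyapunov type functional}
Our Lyapunov type functional is $\|\ve\|^2+\sum_k\lambda_k(\cK\ve_k,\ve_k)$.

\begin{proposition}[Control of the remainder in $L^2$]\label{L2}
In Case {\rm(I)} suppose that, for all $k$ and $l$,
\begin{equation}\label{mart}
\Big|\int_{[s,n)}a_{k,l}\,dM_l^n\Big|\lesssim s^{-\eta}\rho(s)^2,\qquad s\in[t,n].
\end{equation}
Then in both cases $\|\ve(t)\|^2\lesssim t^{-\eta}\rho^2$.
\end{proposition}

\begin{proof}
By Proposition \ref{mass}, $|I_k|\lesssim s^{-\eta}\rho^2$ on $[t,n]$. In particular $|(\ve_k,Q)|\lesssim\rho^2$. In view of \eqref{orth}, the only other direction in Proposition \ref{number}(c) is $b_k=(\ve_k,i\Lambda Q)$, and only in the critical case.

To estimate $b_k$, pair \eqref{eps} with $i\Lambda Q$. We have $(\cG Q,i\Lambda Q)=0$ by \eqref{pair} and parity. We have $(\cL F_l,i\Lambda Q)=0$ because $\cL F_l$ is real. Hence
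\[
\dot b_k=2w^{-2}(\ve_k,Q)+\sum_lz_lc_l+O(\rho^{1+\gamma}+\sigma/t),\qquad c_l=(F_l,i\Lambda Q),
\]
where $|c_l|+t|\dot c_l|\lesssim t^{m-2}$. Write $z\,ds=dz+dM^n$ and integrate by parts. By \eqref{Vb} and \eqref{ibp}, $\int_t^nz_lc_l\,ds=O(t^{m-2+\beta+\eta})$. Therefore $|b_k|\lesssim t^{-\eta}\rho$.

Next, $\|u(t)\|=\|\wt R(n)\|$ and $\|\wt R(t)\|^2=\sum_k\lambda_k\|Q\|^2+O(t^{-\infty})$. Expanding $\|\wt R+\ve\|^2$ and using \eqref{loc}, we obtain
\begin{equation}\label{lyap}
\|\ve\|^2+\sum_k\lambda_k(\cK\ve_k,\ve_k)=-\sum_k\lambda_kI_k+O(t^{-\infty}).
\end{equation}
Let $h_k=1_{\{|x|\le c_1t\}}T_k^{-1}\ve$. The functions $T_kh_k$ are the restrictions of $\ve$ to disjoint balls. Let $\ve_{\rm out}$ be its restriction to their complement. By \eqref{loc} and Proposition \ref{number}(a), the left side of \eqref{lyap} equals
\[
\|\ve_{\rm out}\|^2+\sum_k\lambda_k(\cN h_k,h_k)+O(t^{-\infty}).
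\]
Also $(h_k,iZ)=(\ve_k,iZ)+O(t^{-\infty})=O(t^{-\eta}\rho)$ for each $Z$ in \eqref{gen}. Proposition \ref{number}(c) completes the proof.
\end{proof}

\subsection{Energy}

\begin{proposition}[Control of the gradient]\label{H1}
We have $\|\na\ve(t)\|^2\lesssim t^{-\eta}\ell^2\rho^2$.
\end{proposition}

\begin{proof}
Let $\alpha=\min\{1,1-2m\}>0$. Let $\varphi$ be the radial function with $\varphi(0)=\varphi'(0)=0$ and $\varphi''(r)=\langle r\rangle^{-1-\alpha}$. Its derivatives of positive order are bounded, and $\na^2\varphi\ge\jx^{-1-\alpha}I$. Put $j(u)=\IM(\bar u\na u)$ and
\[
E(u)=\tfrac12\|\na u\|^2-\tfrac1{p+1}\|u\|_{L^{p+1}}^{p+1},\qquad J(u)=\int\na\varphi\cdot j(u).
\]
For $G\in\{E,J\}$ and smooth $u$, let $\Gamma_G(u)=(G'(u),\cH(u))$. With $\Psi=V-|\na V|^2$, integration by parts gives
\begin{align}
\Gamma_E(u)&=\int2\na^2V(\na u,\na\bar u)-\tfrac12\Delta^2V|u|^2-\tfrac{p-1}{p+1}\Delta V|u|^{p+1}+\na\Psi\cdot j(u),\label{GE}\\
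\Gamma_J(u)&=\int2\na^2\varphi(\na u,\na\bar u)-\tfrac12\Delta^2\varphi|u|^2-\tfrac{p-1}{p+1}\Delta\varphi|u|^{p+1}\notag\\
&\qquad+\int\na\varphi\cdot\na\Psi\,|u|^2+2\big(\na^2V\na\varphi-\na^2\varphi\na V\big)\cdot j(u).\notag
\end{align}
These expressions extend to $H^1$, and $\frac d{dt}G(u)=\Gamma_G(u)$ for our solution. Indeed, between grid points $e^{-iV}u$ is an $H^1$ solution of NLS. It conserves the energy and satisfies the local conservation laws of mass and momentum.

For a functional $G$ write $G^{[2]}=G(u)-G(\wt R)-(G'(\wt R),\ve)$. Let
\[
\mathcal S=\partial_t\wt R-\cH(\wt R),\qquad\wt\cR=f(u)-f(\wt R)-f'(\wt R)\ve .
\]
Differentiating the definition of $\Gamma_G$ gives
\[
(\Gamma_G'(\wt R),\ve)=(G''(\wt R)\cH(\wt R),\ve)+(G'(\wt R),\cH'(\wt R)\ve).
\]
Hence
\begin{equation}\label{breg}
\frac d{dt}G^{[2]}=\Gamma_G^{[2]}-(G'(\wt R),i\wt\cR)-(G''(\wt R)\mathcal S,\ve).
\end{equation}

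We claim that the last two terms are $O(\rho^2)$. By \eqref{conj},
\[
\mathcal S=-\sum_kT_k(\cG_k+\cB_k)Q-i\Big(f(\wt R)-\sum_kf(\wt R_k)\Big).
\]
The first sum is $O(\rho)$ in $H^2$. The rest is $O(t^{-\infty})$ in $H^1$, since $f'$ is locally H\"older continuous and the solitons are separated. This handles the last term of \eqref{breg}.

Next, $|G'(\wt R)|\lesssim\sum_k|\wt R_k|$. If $p\ge2$, then $|\wt\cR|\lesssim|\ve|^2+|\ve|^{p+1}$ and we use \eqref{GN}. If $p<2$, then $|\wt\cR|\lesssim|\ve|^p$ and $|\wt R||\wt\cR|\lesssim|\wt R|^{p-1}|\ve|^2$. In that case we use
\[
\sum_k|\wt R_k|\le|\wt R|+2\sum_{k<k'}\min\{|\wt R_k|,|\wt R_{k'}|\},
\]
where the minima are $O(t^{-\infty})$ in every $L^r$. The claim follows.

In $\Gamma_G^{[2]}$, each quadratic term of $\Gamma_G$ is simply evaluated at $\ve$. The terms $|u|^{p+1}$ contribute integrands $O(|\ve|^2+|\ve|^{p+1})$ times their coefficients. By \eqref{Vb} and the choice of $\alpha$,
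\[
|\na^2V|\lesssim t^\eta\jx^{-1-\alpha},\qquad|\na V|\lesssim t^\eta\jx^{-\frac{1+\alpha}2},\qquad|\na\Psi|\lesssim t^{2\eta}\jx^{-\frac{1+\alpha}2}.
\]
Let $A(t)=\int\jx^{-1-\alpha}|\na\ve|^2$. The Cauchy--Schwarz inequality and \eqref{GN} now give
\[
\frac d{dt}J^{[2]}\ge A-Ct^{2\eta}\rho^2,\qquad\Big|\frac d{dt}E^{[2]}\Big|\lesssim t^\eta\big(A+t^{2\eta}\rho^2\big).
\]
We have $|J^{[2]}|\lesssim\ell\rho^2$ and $\ve(n)=0$. Multiplying the first inequality by $t^\eta$ and integrating by parts yields $\int_t^ns^\eta A\,ds\lesssim t^{1+3\eta}\rho^2$. The second inequality then gives $|E^{[2]}(t)|\lesssim t^{1+3\eta}\rho^2=t^{-\eta}\ell^2\rho^2$. Finally, $E^{[2]}=\frac12\|\na\ve\|^2+O(\rho^2)$ by \eqref{GN}.
\end{proof}

\section{Proof of main results}\label{s5}

\subsection{Uniform estimates}
We first prove \eqref{mart} for all final positions at once.

\begin{lemma}\label{union}
In Case {\rm(I)} there are events $\Omega_n\subset\cA_{T_0}$ on which \eqref{mart} holds with $t=\tau_Y$ for every $Y\in\mathbb Y_n$, and such that $\inf_n\PP(\Omega_n)\to1$ as $T_0\to\infty$.
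\end{lemma}

\begin{proof}
Let $\mathcal F^t$ be the $\sigma$-field generated by the increments of $B$ on $[t,\infty)$. Since $g$ is deterministic, $\cA_t\in\mathcal F^t$, and the increments of $M$ before time $t$ are Gaussian and independent of $\mathcal F^t$.

Fix $Y$. By continuity, $u$ and the $\cP_k$ on $[s_i,n]$ are determined by $V$ on $(s_i,n]$, which is $\mathcal F^{s_{i+1}}$-measurable. So $1_{\{\tau_Y\le s_i\}}a_{k,l}(s_i)$ is $\mathcal F^{s_{i+1}}$-measurable.

For $j$ with $2^{j+1}>T_0$ and $2^j<n$, put $t_j=\min\{2^{j+1},n\}$ and
\[
\mathcal M_j^Y=\max_{k,l}\ \sup_{2^j\le t\le t_j}\Big|\int_{[t,t_j)}1_{\{\tau_Y\le s\}}\,a_{k,l}(s)\,dM_l^n(s)\Big|.
\]
As $t$ decreases, each integral is a discrete martingale with conditionally Gaussian increments. By \eqref{ab}, its conditional variances add up to at most $C2^{j(2m-3)}\rho(2^j)^2=C2^{-4j\eta}\rho(2^j)^4$. The exponential martingale inequality gives
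\[
\PP\big(\mathcal M_j^Y>2^{-j\eta}\rho(2^j)^2\,\big|\,\mathcal F^{t_j}\big)\le C\exp(-c2^{2j\eta}).
\]
The event $\cA_{t_j}\cap\{\tau_Y\le t_j\}$ belongs to $\mathcal F^{t_j}$, and $\mathcal M_j^Y=0$ if $\tau_Y>t_j$. Summing over $Y$ and using \eqref{count}, we get
\begin{align*}
\PP\Big(\cA_{t_j}\cap\bigcup_Y\{\mathcal M_j^Y>2^{-j\eta}\rho(2^j)^2\}\Big)
&\le C\exp(-c2^{2j\eta})\,\mathbb E\big[1_{\cA_{t_j}}\#\{Y:\tau_Y\le t_j\}\big]\\
&\le C2^{jdK}\exp(-c2^{2j\eta}).
\end{align*}
Let $\Omega_n$ be $\cA_{T_0}$ with all these events removed. The lower bound on $\PP(\Omega_n)$ follows from Lemma \ref{noise}. Summing the bounds on $\mathcal M_j^Y$ over $2^{j+1}>s$ gives \eqref{mart}.
\end{proof}

In Case (II) we put $\Omega_n=\cA_{T_0}$.

\begin{theorem}[Uniform estimates]\label{unif}
Let $T_0$ be large, $n>T_0$ and $\omega\in\Omega_n$. Then there is $Y\in\mathbb Y_n$ with $\tau_Y=T_0$, and on $[T_0,n]$
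\begin{equation}\label{Xn}
\Big\|X^n(t)-\sum_kQ_{w_k^0}(x-y_k)\,e^{i(\vartheta_k+\frac12v_k\cdot(x-y_k))}\Big\|_{H^1}\lesssim t\rho .
\end{equation}
If $m+\beta+2\eta<0$, one can take $Y_k=x_k^0+v_kn$, and then $\|X^n(t)-\sum_kR_k(t)\|_{H^1}\lesssim t^2\rho$.
\end{theorem}

\begin{proof}
By Propositions \ref{L2} and \ref{H1} and by \eqref{par}, the inequalities \eqref{B1} are strict on $[\tau_Y,n]$ for every $Y$. It remains to choose $Y$ so that \eqref{B2} is strict.

The paths on $[T_0,n]$ with $y(T_0)=v_kT_0$ and $|\dot y-v_k|\le c_0/2$ form a compact convex subset of $C([T_0,n];\R^d)$. The map
\[
y\mapsto v_kT_0+\int_{T_0}^{\,\cdot}\big(v_k-2\cI[y](s)\big)\,ds
\]
is continuous, since $\cI[y]$ is a finite sum. It preserves this set by \eqref{Iy}. Schauder's theorem gives a fixed point $y_k^*$. It satisfies \eqref{NL} with zero error, and $|y_k^*-v_kt|\le c_0t/2$. Choose $Y\in\mathbb Y_n$ with $|Y_k-y_k^*(n)|\le\sqrt d$. By Lemma \ref{comp}, $|y_k-y_k^*|\le2\sqrt d+1$ on $[\tau_Y,n]$. So \eqref{B2} is strict, and $\tau_Y=T_0$.

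Undoing the gauge, we have
\[
X^n=e^{-iV}\ve+\sum_kT_{(y_k,\kappa_k,\vartheta_k,w_k)}\big(e^{-i\psi}Q\big),
\]
where $\psi$ is the function associated with the $k$-th soliton. Here $\|e^{-iV}\ve\|_{H^1}\lesssim\ell\rho$ and $\|(e^{-i\psi}-1)Q\|_{H^1}\lesssim\sigma$. Now \eqref{Xn} follows from \eqref{par}.

If $m+\beta+2\eta<0$, then $t\rho$ is integrable. For $Y_k=x_k^0+v_kn$, \eqref{par} gives $|y_k-x_k^0-v_kt|\lesssim t^2\rho$. So \eqref{B2} is again strict. Moreover, \eqref{dth}, \eqref{ibp} and \eqref{par} give $|\vartheta_k-\vartheta_k^0|\lesssim t^2\rho$. Since
\[
R_k=Q_{w_k^0}(x-x_k^0-v_kt)\,e^{i(\vartheta_k^0+\frac12v_k\cdot(x-x_k^0-v_kt))},
\]
the last claim follows from \eqref{Xn}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s52}
We have $\PP(\limsup_n\Omega_n)\ge\inf_n\PP(\Omega_n)$, and this tends to $1$ as $T_0\to\infty$. So for a.e.\ $\omega$ there is a large $T_0$ such that $\omega\in\Omega_n$ for infinitely many $n$. Fix such an $\omega$. For these $n$, let $X^n$, $y_k^n$, $\vartheta_k^n$ be given by Theorem \ref{unif}.

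Put $W^n=i\phi^n\cdot M^n$. The function $\wt X^n=e^{-W^n}X^n$ is continuous in time and solves \eqref{rnls} with $W^n$ in place of $W$. On compact time intervals, $\na W^n$ and $\Delta W^n$ are uniformly bounded. Also $W^n\to W$ locally uniformly, together with its first two spatial derivatives. By \eqref{Xn}, $\wt X^n$ is bounded in $L^\infty H^1\cap W^{1,\infty}H^{-1}$ on compact time intervals.

A subsequence therefore converges in $C_{\rm loc}([T_0,\infty);L^2_{\rm loc})$, and weakly in $H^1$ at each time, to a function $\wt X$ with the same bounds. These bounds imply $\wt X\in C([T_0,\infty);L^2)$. The convergence suffices to pass to the limit in \eqref{rnls}. Thus $X=e^W\wt X$ is a solution, and $X^n(t)\rightharpoonup X(t)$ in $H^1$ for every $t$.

The paths $y_k^n$ are uniformly Lipschitz and satisfy \eqref{B2}. By \eqref{dth}, the functions $\vartheta_k^n-\phi(y_k^n)\cdot M^n$ are uniformly Lipschitz on compact intervals. We add constants in $2\pi\mathbb Z$ to $\vartheta_k^n$ and extract a further subsequence. Then $y_k^n\to y_k$ and $\vartheta_k^n\to\vartheta_k$ locally uniformly, with continuous limits, and $\dot y_k^n\to\dot y_k$ weakly-$*$. Weak lower semicontinuity of the norm gives \eqref{asym}, with $\Theta_k=\vartheta_k-\frac12v_k\cdot y_k$. In the same way it gives \eqref{short}.

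Integration by parts and \eqref{AT} show that
\[
\cI[y_k^n](t)\longrightarrow-\sum_l\int_t^\infty\big(M_l(s)-M_l(t)\big)\na^2\phi_l(y_k)\dot y_k\,ds=\int_t^\infty\na\phi(y_k)\cdot dM
\]
pointwise and boundedly. So \eqref{newton} follows from \eqref{NL} and \eqref{par}.

Finally let $p<1+\frac4d$. Then $X^n$ exists on $[0,n]$. The derivative of $E(\wt X^n)$ is given by \eqref{GE}, with $V$ replaced by $-\phi^n\cdot M^n$ and $\Psi$ by $-|\na W^n|^2$. The coefficients are bounded on $[0,T_0]$ uniformly in $n$. Conservation of mass and the subcritical Gagliardo--Nirenberg inequality give
\[
\|\wt X^n\|_{H^1}^2+\|\wt X^n\|_{L^{p+1}}^{p+1}\le C\big(1+|E(\wt X^n)|\big).
\]
Gronwall's inequality bounds $\wt X^n$ in $H^1$ on $[0,T_0]$. The limit can therefore be taken on $[0,\infty)$. \qed

\subsection{Proof of Theorem \ref{non}}
Write $\phi=\phi_1$ and $B=B_1$. For $T=2^j$ consider the events
\[
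\sup_{T\le t\le2T}|B(t)-B(T)|\le C_*T^{1/2},\qquad\Big|\int_T^{2T}t^{m-1}\,dB\Big|\ge T^{m-1/2}.
\]
They are independent. By scaling they have the same probability, which is positive for large $C_*$. So a.s.\ infinitely many of them occur. Fix such a path, and suppose that $X$ is a solution as in the statement.

Let $j=\IM(\bar X\na X)$ and
\[
\mathbb S=2\RE(\na X\otimes\na\bar X)-\big(\tfrac12\Delta|X|^2+\tfrac{p-1}{p+1}|X|^{p+1}\big)I .
\]
The local conservation laws of \eqref{rnls} read
\[
\partial_t|X|^2=-2\operatorname{div}j,\qquad\partial_t\big(j-B\na\phi|X|^2\big)=-\operatorname{div}\mathbb S-B\na\phi\,\partial_t|X|^2 .
\]
They are justified by mollification. Indeed, $(d-2)p\le d$ gives $H^1\subset L^{2p}$, and so $(i\partial_t+\Delta)\wt X\in L^\infty_{\rm loc}L^2$.

Let $\chi=\chi_0((x/t-v_1)/c_0)$, and put
\[
P(t)=\int\chi j\,dx,\qquad H(t)=\int\chi\na\phi|X|^2\,dx .
\]
The derivatives of $\chi$ are $O(1/t)$, and on their support $X$ is $o(1)$ in $H^1$. Hence $\frac d{dt}(P-BH)=-B\dot H+o(1/t)$, that is,
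\begin{equation}\label{P}
P(2T)-P(T)=\int_T^{2T}H\,dB+o(1)
\end{equation}
with a Riemann--Stieltjes integral.

On the support of $\chi$, the densities $|X|^2$ and $2j$ are $o(1)$-close in $L^1$ to $Q_{w_1^0}^2(x-y_1)$ and $v_1Q_{w_1^0}^2(x-y_1)$. So $P(t)$ converges. Moreover $\dot H=2\int\chi(\na^2\phi)j+o(t^{m-2})$. With $H_0(t)=m\|Q_{w_1^0}\|^2|v_1|^{m-2}v_1t^{m-1}$ we obtain
\[
|H-H_0|+t|\dot H-\dot H_0|=o(t^{m-1}).
\]
Integration by parts gives
\[
\int_T^{2T}(H-H_0)\,dB=o(T^{m-1})\sup_{T\le t\le2T}|B(t)-B(T)|.
\]
Along the chosen dyadic times, the right side of \eqref{P} thus has modulus at least $cT^{m-1/2}-o(1)$. Since $m\ge\frac12$, this contradicts the convergence of $P$. \qed

\begin{remark}\label{lines}
Let $N=1$, $g_1\equiv1$ and $\phi_1=\jx^m$, where $m\ge-\frac12$, $m\ne0$ and \eqref{cond} holds. By \eqref{newton} with small $\eta$, the centers in Theorem \ref{main}(i) satisfy
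\[
y_k(3T)-2y_k(2T)+y_k(T)=2\int_T^{3T}(T-|t-2T|)\na\phi(y_k)\,dB+o(1).
\]
As in the preceding proof, one may replace $\na\phi(y_k)$ by $m|v_k|^{m-2}v_kt^{m-1}$. The right side then has modulus at least $cT^{m+1/2}$ for infinitely many $T=3^j$. So $y_k(t)-v_kt$ a.s.\ has no limit.
\end{remark}

\section{Appendix}

We prove Proposition \ref{number}. Let
\[
\mathcal X=\{h\in L^2:(h,iZ)=0\text{ for all }Z\in\cZ\}.
\]
By parity, \eqref{pair} and the pairings listed before it, the form $(iZ,Z')$ is nondegenerate on $\cZ$. Hence $L^2=\cZ\oplus\mathcal X$. Let $\Pi$ be the projection onto $\mathcal X$ along $\cZ$. The operator $I-\Pi$ has finite rank and a Schwartz kernel. Since $(\cL h,iZ)=-(h,i\cL Z)$, the projection $\Pi$ commutes with $\cL$.

The only spectral information we need is the following result of Weinstein \cite{W85}; see \cite[Lemma 2.2]{CGNT07} for all dimensions.

\begin{lemma}\label{wein}
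If $1<p\le1+\frac4d$, then $(Lh,h)>0$ for every nonzero $h\in\mathcal X\cap H^1$.
\end{lemma}

{\bf Proof of Proposition \ref{number}.}
{\it Step 1. The resolvent on the real axis.} Write $\cL=\cL_0+\cV$ with $\cL_0=-i(1-\Delta)$ and $\cV=if'(Q)$. For real $s$, the operator $\cL_0-s:H^2\to L^2$ is invertible, with inverse $G_0(s)$, and $\cV$ is compact between these spaces. So $\cL-s$ is Fredholm of index zero, and so is its restriction to $\mathcal X$.

This restriction is injective. Indeed, if $\cL h=sh$ with $h\in\mathcal X\cap H^2$, then $s(Lh,h)=(Lh,\cL h)=0$. If $s=0$, then $Lh=0$. In both cases $(Lh,h)=0$, and $h=0$ by Lemma \ref{wein}.

Thus $G(s)=(\cL|_{\mathcal X}-s)^{-1}\Pi$ is defined and continuous in $s\in\R$. A Neumann series for large $|s|$ shows that it is uniformly bounded on $L^2$. We define
\[
\cN=-\frac i\pi\int_0^\infty\big(G(s)+G(-s)\big)\,ds .
\]

{\it Step 2. Convergence and localization.} The resolvent identities $G=G_0\Pi-G_0\cV G$ and $G=\Pi G_0-G\cV G_0$ give
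\[
G=G_0\Pi-G_0\cV(\Pi-G\cV)G_0 .
\]
For $a>0$ one has $\int_0^\infty\frac{2ia}{a^2+s^2}\,ds=i\pi$. So $\int_0^\infty(G_0(s)+G_0(-s))\,ds=i\pi I$ strongly. Therefore $\cN=I+\cK$ with
\[
\cK=\Pi-I+\frac i\pi\int_\R G_0\cV(\Pi-G\cV)G_0\,ds .
\]
The symbol of $G_0(s)$ and all its derivatives are $O((1+|\xi|^2+|s|)^{-1})$. Hence, for every integer $j\ge0$,
\[
\|\jx^jG_0\jx^{-j}\|_{L^2\to H^1}\lesssim\langle s\rangle^{-1/2},\qquad\|\jx^{-j}G_0\jx^j\|_{L^2\to L^2}\lesssim\langle s\rangle^{-1}.
\]
Since $\cV$ decays exponentially, $\jx^j\cV(\Pi-G\cV)\jx^j$ is bounded on $L^2$ uniformly in $s$. So the integral converges absolutely, and (a) holds. In particular $\cK$ is compact.

{\it Step 3. Symmetry and invariance.} Clearly $\cN=0$ on $\cZ$. Let $F=G(s)h$ and $F'=G(-s)h'$. As $F,F'\in\mathcal X$,
\begin{align*}
(-iF,h')&=(-iF,(\cL+s)F')=(F,LF')-s(iF,F'),\\
(h,-iF')&=((\cL-s)F,-iF')=(LF,F')-s(iF,F').
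\end{align*}
So the adjoint of $-iG(s)$ is $-iG(-s)$, and $\cN$ is symmetric. For $h,h'\in H^2$, since $G$ commutes with $\cL$,
\[
(-iG\cL h,h')=-(Gh,Lh')=-(-iGh,\cL h').
\]
Integrating in $s$ proves (b).

{\it Step 4. Coercivity.} With $F=G(s)h$ we have $(-iF,h)=(-iF,(\cL-s)F)=(LF,F)$. Hence
\[
(\cN h,h)=\frac1\pi\int_\R\big(LG(s)h,G(s)h\big)\,ds .
\]
By Lemma \ref{wein} this is positive unless $\Pi h=0$. So $\cN$ is a nonnegative compact perturbation of the identity with kernel $\cZ$. It follows that $(\cN h,h)\ge c\|\Pi h\|^2$. Since $\|(I-\Pi)h\|^2\lesssim\sum_Z(h,iZ)^2$, (c) follows. \qed

\end{document}
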